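\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}

\title{Clique minors in $K_s$-free graphs: a short proof with the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A classical theorem of Duchet and Meyniel finds a clique minor of order at least $n/(2\alpha(G))$ in any $n$-vertex graph $G$. Buci\'c, Fox and Sudakov showed that forbidding a fixed clique $K_s$ improves this by a polynomial factor, to $(n/\alpha(G))^{1+\frac{1}{10(s-2)}}$ when $n/\alpha(G)$ is large, and asked for the best exponent. We give a short proof of their theorem which uses only greedy choices and double counting. The proof also raises the exponent to $1+\frac{1}{2(s-2)}-o(1)$. Recent lower bounds on Ramsey numbers show that this is optimal for every $s\ge 3$.
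\end{abstract}

\section{Introduction}

A \emph{minor} of a graph $G$ is a graph obtained from a subgraph of $G$ by contracting disjoint connected sets of vertices, called \emph{branch sets}, and discarding loops and repeated edges. Much of the work on clique minors has been driven by Hadwiger's conjecture from 1943, that chromatic number $t$ forces a $K_t$ minor. A counterexample was recently announced by OpenAI \cite{openai}, while Norin and Steiner proved that the conjecture holds up to a constant factor; see \cite{P-W} for an account of these developments.

An $n$-vertex graph with independence number $\alpha(G)\le r$ needs at least $n/r$ colours, so it is natural to compare its largest clique minor with $n/r$. Duchet and Meyniel \cite{D-M} found a clique minor of order at least $n/(2r)$ in any such graph, and a disjoint union of cliques shows that this is the right order of magnitude.

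One expects more when a fixed subgraph $H$ is forbidden. For bipartite $H$, a polynomial improvement follows from the work of K\"uhn and Osthus \cite{K-O} and of Krivelevich and Sudakov \cite{K-S}. Answering a question of Norin, Dvo\v{r}\'ak and Yepremyan \cite{D-Y} obtained one when $H$ is a triangle. Buci\'c, Fox and Sudakov \cite{BFS} then handled all cliques, and hence all $H$. Their main theorem says that for each $s\ge3$, once $n/r$ is large enough, a $K_s$-free $n$-vertex graph with $\alpha(G)\le r$ contains a clique minor of order at least $(n/r)^{1+\frac{1}{10(s-2)}}$. We give a much simpler proof, which yields the following stronger bound.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. If $s\ge3$ and $G$ is a $K_s$-free graph on $n$ vertices with $\alpha(G)\le r\le n/128$, then $G$ has a clique minor of order at least
\[
c\,\frac{(n/r)^{1+\frac{1}{2(s-2)}}}{\sqrt{\log (n/r)}}.
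\]
\end{theorem}

For fixed $s$ and large $n/r$ this exceeds $(n/r)^{1+\frac{1}{10(s-2)}}$, so the theorem of \cite{BFS} follows in full. In Section~\ref{sec:remarks} we check that our bound is tight up to a power of $\log(n/r)$. This settles the problem, posed in \cite{BFS}, of finding the best exponent.

\subsection*{Method}

As in \cite{D-Y,BFS}, the aim is a minor of large average degree. Those papers contract a random family of stars, and most of their effort goes into showing that few edges become parallel. In \cite{BFS}, the only earlier proof for general $s$ that we know of, this requires a reduction to bounded maximum degree, a carefully cleaned family of paths of length three, Chernoff bounds and inclusion--exclusion. All of these steps disappear if the branch sets are chosen one at a time, in two stages.
\begin{enumerate}
\item Repeatedly remove a small star with many neighbours, and label these neighbours with the name of the star. Once a vertex has received a prescribed number of labels, set it aside.
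\item From the vertices set aside, repeatedly remove a small connected set on which many different labels appear.
\end{enumerate}
Different labels give edges to different stars, so there are no parallel edges to control. Both stages rely on the same short lemma, Lemma~\ref{lem:star}.

The ideas in that lemma come from the earlier proofs. The passage to a subgraph in which independent sets expand, and the large balls of radius two that this gives, appear in \cite{D-Y}. Applying Ramsey's theorem inside a neighbourhood is from \cite{BFS}. The plan of first finding connected sets with large neighbourhoods, and then connected sets meeting many of these neighbourhoods, is familiar from work on minors in expanders \cite{K-S,K-N,LXZ}. The closest instance is due to Li, Xu and Zhou \cite{LXZ}, who also cap the number of chosen neighbourhoods containing any one vertex. Our observation is that a bound on the independence number, being inherited by induced subgraphs, lets both stages run greedily, with no expander to maintain along the way.

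\medskip
\noindent\textbf{Notation:} Graphs are finite, simple and have at least one vertex. We write $|H|$ for the order of a graph $H$ and $H[W]$ for the subgraph induced by $W$. A set $W$ is \emph{connected} if $H[W]$ is. The set $N_H[S]$ consists of $S$ together with all vertices of $H$ that have a neighbour in $S$.

\section{Setting up the framework}

The proof uses two classical results, both of which are also needed in \cite{BFS}. The first turns a dense minor into a clique minor.

\begin{thm}[Kostochka \cite{kost}, Thomason \cite{thom}; see \cite{AKS} for a short proof]\label{thm:KT}
There is an absolute constant $c_0>0$ such that any graph of average degree at least $D\ge2$ has a clique minor of order at least $c_0D/\sqrt{\log D}$.
\end{thm}

The second is the standard bound $R(q,m)\le\binom{m+q-2}{q-1}\le m^{q-1}$ on Ramsey numbers.

\begin{lem}[Erd\H{o}s and Szekeres \cite{E-S}]\label{lem:ramsey}
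For integers $q\ge2$ and $m\ge1$, any $K_q$-free graph with at least $m^{q-1}$ vertices has an independent set of size $m$.
\end{lem}

The next lemma finds a star with a large neighbourhood. It is the only place in the proof where the forbidden clique plays a role.

\begin{lem}\label{lem:star}
Let $s\ge3$ and $d,m\ge1$ be integers with $m^{s-2}\le d$, and let $H$ be a $K_s$-free graph with $|H|>d\,\alpha(H)$. Then $H$ has a vertex $v$ and a set $S$ of $m$ neighbours of $v$ such that $|N_H[S]|>dm$.
\end{lem}

\begin{proof}
Among the independent sets $I$ with $|N_H[I]|\le d|I|$, which include the empty set, choose a largest one. Since $d|I|<|H|$, deleting $N_H[I]$ leaves a non-empty graph $H'$. If $S$ is a non-empty independent set in $H'$, then $I\cup S$ is independent and larger than $I$, so
\begin{equation}\label{eq:expand}
|N_{H'}[S]|=|N_H[I\cup S]|-|N_H[I]|>d|I\cup S|-d|I|=d|S|.
\end{equation}
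Let $v$ be any vertex of $H'$. Applying \eqref{eq:expand} to $\{v\}$ shows that $v$ has at least $d\ge m^{s-2}$ neighbours in $H'$. They span no $K_{s-1}$, so by Lemma~\ref{lem:ramsey} they include an independent set $S$ of size $m$. Applying \eqref{eq:expand} to $S$ finishes the proof.
\end{proof}

\section{\texorpdfstring{$K_s$}{Ks}-free case}

We deduce Theorem~\ref{thm:main} from the following statement about dense minors.

\begin{thm}\label{thm:dense}
Let $s\ge3$ and $k,\ell\ge1$ be integers with $\ell^{2(s-2)}\le k$. Any $K_s$-free graph $G$ on $n\ge64k\,\alpha(G)$ vertices has a minor of average degree at least $k\ell$.
\end{thm}

To obtain Theorem~\ref{thm:main}, put $x=n/r\ge128$ and take $k=\lfloor x/64\rfloor$ and $\ell=\lfloor k^{\frac1{2(s-2)}}\rfloor$. Then $2\le k\ell\le x^2$ and
\[
k\ell\ge\tfrac12(x/128)^{1+\frac1{2(s-2)}}\ge2^{-12}x^{1+\frac1{2(s-2)}},
\]
so Theorem~\ref{thm:KT}, applied to the dense minor with $D=k\ell$, gives the required clique minor.

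\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Set $d=16k$ and call a set $W\subseteq V(G)$ \emph{large} if $|W|>n/4$. A large set has $|W|>d\,\alpha(G)\ge d\,\alpha(G[W])$, so Lemma~\ref{lem:star} applies to $G[W]$ both with $m=\ell$ and with $m=\ell^2$.

We will choose disjoint connected sets $A_1,\dots,A_a,B_1,\dots,B_b$ in this order, and hand out labels to vertices. Initially there are no labels. At any moment, a vertex is \emph{free} if it is in none of the sets chosen so far, and \emph{full} if it carries $2k$ labels.

\medskip
\noindent\textbf{Stage 1.} For $i=1,2,\dots$, let $W$ be the current set of free vertices that are not full, and stop if $W$ is not large. Otherwise, apply Lemma~\ref{lem:star} to $G[W]$ with $m=\ell$ to get $v$ and $S$. Put $A_i=\{v\}\cup S$ and give the label $i$ to exactly $d\ell$ vertices of $N_{G[W]}[S]$. Thus every vertex with label $i$ lies in $A_i$ or has a neighbour in $A_i$. Let $a$ be the number of sets chosen.

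\begin{claim}\label{claim:full}
We have $a\le n/(8\ell)$, and at the end of Stage 1 at least $n/2$ vertices are both free and full.
\end{claim}

\begin{proof}
No vertex receives more than $2k$ labels, so $a\cdot d\ell\le2kn$, which gives $a\le n/(8\ell)$. Hence at most $a(\ell+1)\le n/4$ vertices are not free. By the stopping rule, at most $n/4$ free vertices are not full.
\end{proof}

The labels do not change from now on.

\begin{claim}\label{claim:collect}
Any large set $W$ of full vertices contains a connected set $B$ with $|B|\le2\ell$ on which at least $k\ell$ different labels appear.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:star} to $G[W]$ with $m=\ell^2$ to get $v$ and $S$, and put $X=N_{G[W]}[S]$. Then $|X|>d\ell^2$, and each vertex of $X$ is joined to $v$ by a path in $G[W]$ with at most two edges.

Start with $B=\{v\}$. Suppose that fewer than $k\ell$ different labels appear on $B$. Each was handed out $d\ell$ times, so together they occur at most $k\ell\cdot d\ell<k|X|$ times on $X$. Hence some $u\in X$ carries fewer than $k$ of them. Being full, $u$ carries more than $k$ labels that do not yet appear on $B$. Add to $B$ the path from $v$ to $u$, and repeat.

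Each step keeps $B$ connected, and adds at most two vertices and more than $k$ new labels. Since $v$ already carries $2k$ labels, we have at least $k\ell$ labels after at most $\ell-1$ steps, and so $|B|\le2\ell$.
\end{proof}

\noindent\textbf{Stage 2.} As long as the set of free full vertices is large, use Claim~\ref{claim:collect} to choose the next set $B_j$ inside it. By Claim~\ref{claim:full}, the resulting sets $B_1,\dots,B_b$ cover at least $n/2-n/4=n/4$ vertices. Each has at most $2\ell$ vertices, so $b\ge n/(8\ell)\ge a$.

\medskip
Finally, contract each $A_i$ and each $B_j$, and delete all other vertices. If the label $i$ appears on $B_j$, then there is an edge between $B_j$ and $A_i$. So this minor has at least $bk\ell$ edges and $a+b\le2b$ vertices, and its average degree is at least $k\ell$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The exponent in Theorem~\ref{thm:main} cannot be increased for any $s\ge3$. For $s=3$ this was noted in \cite{D-Y}, and the same edge count works in general once good Ramsey graphs are available. Brada\v{c} \cite[Theorem 1.1]{bradac} proved that $R(s,r)=\Omega_s\bigl(r^{s-1}/(\log r)^{2s-4}\bigr)$ for every fixed $s\ge3$. Take a $K_s$-free graph $G$ with $\alpha(G)<r$ on $n=R(s,r)-1$ vertices, so that $n/r=\Omega_s\bigl(r^{s-2}/(\log r)^{2s-4}\bigr)$. Lemma~\ref{lem:ramsey} shows that $n<r^{s-1}$ and, applied to neighbourhoods, that all degrees are less than $r^{s-2}$. Thus $G$ has fewer than $r^{2s-3}/2$ edges. A $K_t$ minor requires $\binom t2$ edges, so for large $r$ every clique minor of $G$ has order at most
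\[
r^{s-3/2}+1=\bigl(r^{s-2}\bigr)^{1+\frac1{2(s-2)}}+1\le(n/r)^{1+\frac1{2(s-2)}}\bigl(\log(n/r)\bigr)^{O_s(1)}.
\]

The result can also be read as a bound on the independence number. Fix $s\ge3$ and $\eps<\frac1{2s-3}$, and let $t$ be large. Then any $K_s$-free $n$-vertex graph with no $K_t$ minor has $\alpha(G)\ge n/t^{1-\eps}$. Otherwise Theorem~\ref{thm:main} with $r=n/t^{1-\eps}$ would give a $K_t$ minor, because $(1-\eps)\bigl(1+\frac1{2(s-2)}\bigr)>1$. This contains \cite[Theorem 3.1]{BFS}, which covers $\eps<\frac1{10(s-2)}$. Dvo\v{r}\'ak and Yepremyan \cite{D-Y} asked whether every $\eps<1/s$ works when $s\ge4$. The graphs above rule out every $\eps>\frac1{2s-3}$, so the true threshold is $\frac1{2s-3}$. We do not know the correct power of the logarithm in Theorem~\ref{thm:main}, even for triangle-free graphs.

\end{document}
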